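\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\Om}{\overline{\Omega}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Ion transport with variable permittivity]{Analysis of a
Poisson--Nernst--Planck system with concentration- and field-dependent permittivity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Poisson--Nernst--Planck system for ions of finite size between blocking electrodes
is studied, in which the permittivity depends on the concentrations and on the
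electric field. The chemical potentials then grow quadratically in the field, and the
electrostatic coupling enters the principal part of the equations. For electric energy
densities that are concave in the concentrations and uniformly convex in the field,
global weak solutions converging to the unique equilibrium are constructed, for large
data, any number of species, and Lipschitz domains of any dimension. The concavity
condition cannot be removed. For linear dielectric decrement and Langevin saturation
in smooth domains, exponential decay and weak-strong uniqueness are proved as well.
The analysis combines a nonlocal version of the boundedness-by-entropy method with a
gradient estimate that comes from the saddle structure of the electric energy.
\end{abstract}

\keywords{Electrolytes, dielectric decrement, dielectric saturation, entropy method,
global weak solutions, large-time behavior, weak-strong uniqueness.}

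\subjclass[2020]{35K65, 35B40, 35Q92, 78A57.}

\maketitle

\section{Introduction}

The permittivity of an electrolyte is not a material constant. It drops when salt is
added (dielectric decrement \cite{HRC48}), and it drops in strong fields, which align
the solvent dipoles (dielectric saturation). Both effects are most pronounced near
charged electrodes, where the size of the ions matters too. They have been built into
equilibrium theories of the double layer \cite{AAO07,BAP11,NaAn15} and into transport
models of Poisson--Nernst--Planck type \cite{LaMu22,LQL18,WLE21}. Thermodynamic
consistency requires an additional term in the chemical potentials, which is quadratic
in the electric field. This term changes the principal part of the equations, and to
our knowledge their global solvability has remained open. In this paper, we establish
it for blocking electrodes and dielectric laws that are concave in the concentrations.

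\subsection{Model equations}

Let $u=(u_1,\ldots,u_n)$ be the volume fractions of the ions,
$u_0=1-\sum_{i=1}^nu_i$ that of the solvent, and $\Phi$ the electric potential.
In a bounded domain $\Omega\subset\R^d$, we consider the scaled equations
\begin{align}
  & \pa_tu_i=\diver J_i,\quad J_i=\sum_{j=1}^nA_{ij}(u)\sqrt{u_iu_j}\,\na w_j,
  \quad i=1,\ldots,n, \label{1.eq}\\
  & -\diver W_\xi(u,\na\Phi)=z\cdot u+f, \label{1.poi}
\end{align}
with the electrochemical potentials
\begin{equation}\label{1.w}
  w_i=b_i\log u_i+p+\psi_i,\quad p=-b_0\log u_0,\quad
  \psi_i=z_i\Phi-W_{u_i}(u,\na\Phi).
\end{equation}
Here $1/b_i$ is the molecular volume and $z_i$ the charge per volume of species $i$,
$f$ is a fixed charge, and $p$ is the steric pressure. The matrix $A$ is positive
definite. The Nernst--Planck fluxes correspond to
$A=\operatorname{diag}(D_1,\ldots,D_n)$, and off-diagonal entries describe drag
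between the species. The dielectric properties are encoded in the electric (co-)energy
density $W(u,\xi)$, whose partial derivatives are denoted by the subscripts $u$ and
$\xi$. The boundary is impermeable and consists of electrodes $\Gamma_D$ and
insulating walls $\Gamma_N$:
\begin{equation}\label{1.bc}
  J_i\cdot\nu=0\ \mbox{on }\pa\Omega,\quad \Phi=\Phi^D\ \mbox{on }\Gamma_D,\quad
  W_\xi\cdot\nu=0\ \mbox{on }\Gamma_N,\quad u(0)=u^0\ \mbox{in }\Omega.
\end{equation}

A medium with permittivity $\eps(u)$ is described by
\begin{equation}\label{1.lin}
  W(u,\xi)=\tfrac12\eps(u)|\xi|^2,\quad\mbox{so that}\quad
  \psi_i=z_i\Phi-\tfrac12\eps_{u_i}(u)|\na\Phi|^2.
\end{equation}
For constant $\eps$, one recovers the size-modified equations of \cite{KBA07}.
The affine law $\eps(u)=\sum_{i=0}^n\eps_iu_i$ is the linear decrement model
\cite{BAP11,NaAn15}. Saturation of the solvent dipoles is described by an additional
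Langevin term \cite{AAO07}:
\begin{equation}\label{1.lan}
  W(u,\xi)=\frac12\sum_{i=0}^n\eps_iu_i|\xi|^2
  +\beta u_0\log\frac{\sinh(\gamma|\xi|)}{\gamma|\xi|},
  \quad \eps_i,\gamma>0,\ \beta\ge0.
\end{equation}

Three difficulties arise. First, the leading coefficient in \eqref{1.poi} depends on
$u$, so $\na\Phi$ is no smoother than $u$. The term $\diver(u_i\na\psi_i)$ is
therefore a nonlocal term of the same order as the diffusion, and it is not small.
Second, the energy bounds $\psi_i$ only in $L^1(\Omega)$, whereas the flux contains
its gradient. Third, the dissipation controls $\na w_i$ only with the weight $u_i$,
which may be as small as $\exp(-c|\na\Phi|^2)$ even in equilibrium.

For a permittivity that is independent of the unknowns, the theory is well developed.
We mention \cite{GaGr86} for the classical system, \cite{DDGG20} for compressible
electrolytes, \cite{GeJu18,JuMa23} for size-exclusion models, and
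\cite{HKLL26,HiJu24} for steric interactions and interspecies drag. In these works,
the electric drift is of lower order. Permittivities depending on a phase field
\cite{FGJ11} or on a director \cite{DLS26} have also been analyzed. There, the free
energy contains the gradient of that variable, and no such term is available here.
For concentration-dependent permittivities, the closest works are those of Li, Wen,
and Zhou \cite{LWZ16}, who computed the first and second variations of the free energy
and showed that it may be nonconvex, and of Liu, Qiao, and Lu \cite{LQL18}, who
treated nonhomogeneous boundary data and derived the transport equations. Neither
work addresses the solvability of the evolution problem.

\subsection{Key idea of the analysis}

Let $\DD=\{u\in(0,1)^n:\sum_{i=1}^nu_i<1\}$, and let $H^1_D(\Omega)$ be the space of
$H^1(\Omega)$ functions vanishing on $\Gamma_D$. We write the free energy as
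\begin{align*}
  H(u)&=\int_\Omega h(u)dx+H_{\rm el}(u),\qquad
  h(u)=\sum_{i=0}^nb_iu_i(\log u_i-1),\\
  H_{\rm el}(u)&=\max_{\Phi\in\Phi^D+H_D^1(\Omega)}L(u,\Phi),\qquad
  L(u,\Phi)=\int_\Omega\big((z\cdot u+f)\Phi-W(u,\na\Phi)\big)dx.
\end{align*}
The maximizer $\Phi[u]$ solves \eqref{1.poi}, and $w=h'(u)+\psi$ is the variational
derivative of $H$. If $W$ is concave in $u$, then $H_{\rm el}$ is a maximum of convex
functionals. The nonlocal relation $u\mapsto w$ can then be inverted by convex
minimization, and the inverse takes values in $\DD$. Working with $w$ in order to
obtain pointwise bounds for $u$ is the boundedness-by-entropy method
\cite{BDPS10,Jue15}. Our approximation scheme is a variant of the one in
\cite{GeJu18}, where the electric potential is included in the entropy variables.

The dissipation of $H$ bounds $\sqrt{u_i}\na w_i$ in $L^2$. The main task is to split
this bound into estimates for the individual terms. Write $M[v]=v\cdot Mv$ for a
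symmetric matrix $M$. The mixed derivatives $W_{u\xi}$ cancel in the expression
\begin{equation}\label{1.saddle}
  \pa_k(W_\xi)\cdot\na\pa_k\Phi-\pa_k(W_u)\cdot\pa_ku
  =W_{\xi\xi}[\na\pa_k\Phi]-W_{uu}[\pa_ku],
\end{equation}
and the right-hand side is nonnegative if $W$ is convex in $\xi$ and concave in $u$.
Using \eqref{1.poi} and ignoring boundary terms, we obtain
$$
  \sum_{k=1}^d\int_\Omega\big((h''-W_{uu})[\pa_ku]+W_{\xi\xi}[\na\pa_k\Phi]\big)dx
  =\int_\Omega\bigg(2\sum_{i=1}^n\na\sqrt{u_i}\cdot\sqrt{u_i}\na w_i
  -f\Delta\Phi\bigg)dx.
$$
Thus the dissipation controls $\na\sqrt{u_i}$ and $\na^2\Phi$, however large the
dielectric contrast is. This computation is related to the flow interchange technique
of \cite{MMS09}. We justify it in the interior by difference quotients. In smooth
domains, we prove a version for the difference of two states which holds up to the
boundary.

\subsection{Main results}

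We impose the following hypotheses.

\begin{itemize}
\item[(A1)] Domain: $\Omega\subset\R^d$, $d\ge1$, is a bounded connected Lipschitz
domain, $\Gamma_D\subset\pa\Omega$ has positive surface measure, and
$\Gamma_N=\pa\Omega\setminus\Gamma_D$.

\item[(A2)] Parameters: $b_0,\ldots,b_n>0$ and $z\in\R^n$. The matrix $A$ is
continuous on $\overline\DD$, of class $C^1$ in $\DD$, and satisfies
$y\cdot A(u)y\ge\alpha|y|^2$ for some $\alpha>0$.

\item[(A3)] Dielectric law: $W\in C^2(\overline\DD\times\R^d)$ and, for some
$\kappa$, $C>0$,
$$
  \kappa I\le W_{\xi\xi}\le CI,\quad -C(1+|\xi|^2)I\le W_{uu}\le0,\quad
  |W_{u\xi}|\le C(1+|\xi|).
$$

\item[(A4)] Data: $f\in L^2(\Omega)$, $\Phi^D\in H^1(\Omega)$, and
$u^0:\Omega\to\overline\DD$ is measurable with mean value $m\in\DD$.
\end{itemize}

Assumption (A3) holds for \eqref{1.lan}. For \eqref{1.lin} with a positive function
$\eps\in C^2(\overline\DD)$, it holds exactly when $\eps$ is concave. We set
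$m_0=1-\sum_{i=1}^nm_i$, denote the $L^2(\Omega)$ norm by $\|\cdot\|$, and work in the
state space
$$
  K=\bigg\{u\in L^2(\Omega;\R^n):u\in\overline\DD\mbox{ a.e.},\
  \int_\Omega u\,dx=m|\Omega|\bigg\}.
$$
For $u\in K$, the functions $p$ and $\psi=\psi[u]$ are given by \eqref{1.w} with
$\Phi=\Phi[u]$, and $\psi_0:=0$. We call $u$ {\em admissible} if $u_0>0$ a.e.,
$\sqrt{u_i}\in H^1_{\rm loc}(\Omega)$, $p,\psi_i\in W^{1,1}_{\rm loc}(\Omega)$, and
$$
  Y_i=Y_i[u]:=2b_i\na\sqrt{u_i}+\sqrt{u_i}\,\na(p+\psi_i)\in L^2(\Omega),
  \quad i=0,\ldots,n.
$$
For $i\ge1$, this gives a meaning to $\sqrt{u_i}\na w_i$, while $Y_0=0$ by the chain
rule. The dissipation is
$P(u)=\int_\Omega\sum_{i,j=1}^nA_{ij}(u)Y_i\cdot Y_jdx\ge\alpha\|Y\|^2$.

A {\em weak solution} to \eqref{1.eq}--\eqref{1.bc} is a weakly continuous curve
$u:[0,\infty)\to K$ with the following properties: $u(0)=u^0$, $u(t)$ is admissible
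for a.e.\ $t$, $Y\in L^2(\Omega\times(0,\infty))$,
$\pa_tu_i\in L^2(0,\infty;H^1(\Omega)')$,
\begin{equation}\label{1.weak}
  \int_0^T\langle\pa_tu_i,\theta\rangle dt
  +\int_0^T\int_\Omega\sum_{j=1}^nA_{ij}(u)\sqrt{u_i}\,Y_j\cdot\na\theta\,dxdt=0
\end{equation}
for all $T>0$, $\theta\in L^2(0,T;H^1(\Omega))$, and $i=1,\ldots,n$, and
\begin{equation}\label{1.ei}
  H(u(t))+\int_s^tP(u)dt'\le H(u(s))
  \quad\mbox{for $s=0$ and a.e.\ $s>0$, and all }t>s.
\end{equation}

\begin{theorem}[Global existence]\label{thm.ex}
Under (A1)--(A4), problem \eqref{1.eq}--\eqref{1.bc} has a weak solution such that,
for all $T>0$ and all open sets $\omega\Subset\Omega$,
\begin{equation}\label{1.reg}
  \sqrt{u_0},\ldots,\sqrt{u_n}\in L^2(0,T;H^1(\omega)),\quad
  \Phi\in L^2(0,T;H^2(\omega)).
\end{equation}
The functional $H$ has a unique minimizer $u^\infty$ in $K$, and this is the only
admissible state with $Y=0$. As $t\to\infty$, we have $u(t)\to u^\infty$ in
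$L^2(\Omega)$ and $\Phi(t)\to\Phi[u^\infty]$ in $H^1(\Omega)$.
\end{theorem}

Even for constant permittivity, one cannot take $\omega=\Omega$ in general, because
the field may be singular at reentrant corners and at the edges of the electrodes.
The next two results exclude such geometries.

\begin{itemize}
\item[(A5)] The boundary $\pa\Omega$ is smooth, $\Gamma_D$ is a union of connected
components of $\pa\Omega$, $\Phi^D$ is constant on each of them, and $f\in C^1(\Om)$.
Moreover,
$$
  W(u,\xi)=\sum_{i=0}^nu_iW_i(\xi),\quad W_i(\xi)=\frac{\eps_i}{2}|\xi|^2+g_i(\xi),
$$
where $\eps_i>0$ and the functions $g_i\in C^\infty(\R^d)$ are convex and radial with
bounded first and second derivatives.
\end{itemize}

This class of dielectric laws satisfies (A3) and contains \eqref{1.lan}. We call a
weak solution {\em regular} if \eqref{1.reg} holds with $\omega=\Omega$.

\begin{theorem}[Exponential decay]\label{thm.decay}
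Under (A1)--(A5), the solution constructed in Theorem \ref{thm.ex} is regular. There
are $c$, $\mu>0$, depending on $u^0$ only through $m$, such that every regular weak
solution satisfies
$$
  c\|u(t)-u^\infty\|^2\le H(u(t))-H(u^\infty)
  \le e^{-\mu t}\big(H(u^0)-H(u^\infty)\big),\quad t\ge0.
$$
\end{theorem}

\begin{theorem}[Weak-strong uniqueness]\label{thm.ws}
Assume (A1)--(A5). Let $\bar u:[0,T]\to K$ satisfy \eqref{1.weak} on $(0,T)$, and
suppose that $\bar u\in C^1(\Om\times[0,T];\DD)$ and that $\Phi[\bar u]$ and
$\na\Phi[\bar u]$ belong to $C^1(\Om\times[0,T])$. Then there is $C>0$ such that every
regular weak solution $u$ satisfies
$$
  \|u(t)-\bar u(t)\|\le C\|u(0)-\bar u(0)\|,\quad 0\le t\le T.
$$
In particular, $u=\bar u$ on $[0,T]$ if the initial data agree.
\end{theorem}

Both theorems rest on the relative gradient estimate of Lemma \ref{lem.rel}. Neither
of them requires that the weak solution has a bounded field or concentrations bounded
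away from zero. Our last result shows that the concavity in (A3) is sharp within the
class \eqref{1.lin}.

\begin{proposition}[Nonconcave permittivities]\label{prop.sharp}
Assume (A1)--(A2) with $d\ge2$ and $\Gamma_D=\pa\Omega$. Let $W$ be given by
\eqref{1.lin}, where $\eps\in C^2(\overline\DD)$ is positive and not concave. Then
there are $m\in\DD$, a constant $f$, and a linear function $\Phi^D$ such that $H$ is
not weakly lower semicontinuous on $K$. If in addition $z=0$, then $H$ has infinitely
many minimizers, and for some $u^0\in K$ there is no weak solution in the above sense.
\end{proposition}

\begin{remark}\rm
1.~Empirical laws in which the decrement levels off at high concentrations are not
concave, so they fall under Proposition \ref{prop.sharp}. Its proof shows that strong
fields favor a separation into layers parallel to the field. A theory for such laws
would have to admit discontinuous concentrations or include an interfacial energy.

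2.~We do not treat reservoir boundary conditions for the ions, nor mobilities that
vanish together with $u_0$. In Theorem \ref{thm.ws}, the existence of $\bar u$ is an
assumption, and we do not claim uniqueness among weak solutions in general.
\qed
\end{remark}

Section \ref{sec.ex} contains the proof of Theorem \ref{thm.ex}. The relative gradient
estimate is derived in Section \ref{sec.rel} and applied in Sections \ref{sec.decay}
and \ref{sec.ws} to prove Theorems \ref{thm.decay} and \ref{thm.ws}. Proposition
\ref{prop.sharp} is shown in Section \ref{sec.sharp}, and an elliptic regularity result
is deferred to the Appendix.


\section{Existence of solutions}\label{sec.ex}

In this section, (A1)--(A4) are in force. For an increment $v\in\R^n$, we write
$v_0=-\sum_{i=1}^nv_i$. Then
$$
  h''(u)[v]=\sum_{i=0}^n\frac{b_iv_i^2}{u_i},
$$
so $h$ is uniformly convex. Since its inward slope at $\pa\DD$ is $-\infty$, the map
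$h':\DD\to\R^n$ is a diffeomorphism. The inverse $\sigma$ has a bounded derivative,
and it is the gradient of $h^*(y)=\max_{u\in\overline\DD}(y\cdot u-h(u))$.
Multiplying the definition of $Y_i$ by $\sqrt{u_i}$ and summing, we see that admissible
states satisfy
\begin{equation}\label{2.p}
  \na p=\sum_{i=0}^n\big(\sqrt{u_i}\,Y_i-b_i\na u_i-u_i\na\psi_i\big).
\end{equation}

{\em Step 1: Inversion of the entropy variables.}

\begin{lemma}[Electric potential]\label{lem.pot}
For $u\in K$, the functional $L(u,\cdot)$ has a unique maximizer $\Phi[u]$, which is
the unique weak solution to \eqref{1.poi} with the boundary conditions in
\eqref{1.bc}. The maps $u\mapsto\Phi[u]\in H^1(\Omega)$,
$u\mapsto\psi[u]\in L^1(\Omega)$, and $u\mapsto H(u)$ are bounded on $K$ and continuous
in the $L^2(\Omega)$ topology. For $u$, $u'\in K$,
\begin{align}
  \|\Phi[u']-\Phi[u]\|_{H^1(\Omega)}&\le C\big\||u'-u|(1+|\na\Phi[u]|)\big\|,
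  \label{2.lip}\\
  H_{\rm el}(u')&\ge H_{\rm el}(u)+\int_\Omega\psi[u]\cdot(u'-u)dx. \label{2.sub}
\end{align}
\end{lemma}

\begin{proof}
Assumption (A3) implies that $|W|+|W_u|+|W_\xi|^2\le C(1+|\xi|^2)$. Existence,
uniqueness, and the uniform $H^1$ bound follow from $W_{\xi\xi}\ge\kappa I$ and the
Poincar\'e inequality. Testing the difference of the two Poisson equations with
$\varphi=\Phi[u']-\Phi[u]$ gives
$$
  \kappa\|\na\varphi\|^2\le\int_\Omega\Big(z\cdot(u'-u)\varphi
  -\big(W_\xi(u',\na\Phi[u])-W_\xi(u,\na\Phi[u])\big)\cdot\na\varphi\Big)dx,
$$
which yields \eqref{2.lip}. By dominated convergence, $\Phi[\cdot]$ is continuous, and
the growth bounds give the statements on $\psi$ and $H$. Finally, \eqref{2.sub}
follows from $H_{\rm el}(u')\ge L(u',\Phi[u])$ and the concavity of $W$ in $u$.
\end{proof}

In particular, $H$ is uniformly convex and weakly lower semicontinuous on the weakly
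compact convex set $K$. For $w\in L^2(\Omega;\R^n)$, the functional
$H(u)-\int_\Omega w\cdot u\,dx$ therefore has a unique minimizer $U[w]\in K$, and $U$
is Lipschitz continuous in $L^2(\Omega)$. We set $u^\infty=U[0]$ and note that
\begin{equation}\label{2.coer}
  c\|u-u^\infty\|^2\le H(u)-H(u^\infty)\quad\mbox{for }u\in K.
\end{equation}

\begin{lemma}[Euler--Lagrange equation]\label{lem.el}
Let $u=U[w]$. Then $u\in\DD$ a.e., and there is a constant $\lambda\in\R^n$ such that
$h'(u)+\psi[u]=w+\lambda$ a.e.\ in $\Omega$.
\end{lemma}

\begin{proof}
Let $u'\in K$ and $u^s=u+s(u'-u)$ with $0<s<1$. The minimality of $u$, the convexity
of $h$, and \eqref{2.sub} at the point $u^s$ give
$$
  0\le\int_\Omega\big(h(u')-h(u)+(\psi[u^s]-w)\cdot(u'-u)\big)dx.
$$
Letting $s\to0$, we see that $u$ minimizes $\int_\Omega(h(u')-y\cdot u')dx$ over
$u'\in K$, where $y=w-\psi[u]\in L^1(\Omega;\R^n)$. Since
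$h^*(y)\ge\max\{0,y_1,\ldots,y_n\}-C$ and $m\in\DD$, the differentiable function
$\lambda\mapsto\int_\Omega(h^*(y+\lambda)-m\cdot\lambda)dx$ is coercive on $\R^n$. At
a minimum point, we have $\sigma(y+\lambda)\in K$. This function is the unique
pointwise minimizer of $h(u')-(y+\lambda)\cdot u'$, and
$\int_\Omega\lambda\cdot u'dx$ is constant on $K$. Hence $u=\sigma(y+\lambda)$.
\end{proof}

{\em Step 2: Interior estimates and compactness.} For $\omega\Subset\Omega$, let
$$
  G_\omega(u)=\int_\omega\bigg(\sum_{i=0}^n|\na\sqrt{u_i}|^2+|\na^2\Phi|^2
  +\frac{|\na\psi|^2}{1+|\na\Phi|^2}\bigg)dx.
$$

\begin{lemma}[Gradient estimate]\label{lem.int}
Let $w\in C^1(\Om;\R^n)$ and $u=U[w]$. Then $u$ is admissible,
$Y_i=\sqrt{u_i}\na w_i$ for $i\ge1$, $\Phi\in H^2_{\rm loc}(\Omega)$, and
$$
  G_\omega(u)\le C(\omega)(1+\|Y\|^2)\quad\mbox{for all }\omega\Subset\Omega,
$$
where $C(\omega)$ does not depend on $w$.
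\end{lemma}

\begin{proof}
Fix a coordinate direction $e_k$ and $\zeta\in C_c^\infty(\Omega)$ with $\zeta=1$ on
$\omega$. For small $s>0$, let $\delta g=(g(\cdot+se_k)-g)/s$, and let $\delta^*$ be
the adjoint difference quotient. We write $\langle\cdot\rangle$ for the average over
the segment joining the values of $(u,\na\Phi)$ at $x$ and $x+se_k$. As in
\eqref{1.saddle},
$$
  R:=\delta W_\xi\cdot\delta\na\Phi-\delta W_u\cdot\delta u
  =\langle W_{\xi\xi}\rangle[\delta\na\Phi]-\langle W_{uu}\rangle[\delta u]
  \ge\kappa|\delta\na\Phi|^2.
$$
By Lemma \ref{lem.el}, $\delta w=\delta h'(u)+z\delta\Phi-\delta W_u$. Multiplication
by $\delta u$ leads to
\begin{equation}\label{2.id}
  \delta u\cdot\delta h'(u)+R
  =\delta u\cdot(\delta w-z\delta\Phi)+\delta W_\xi\cdot\delta\na\Phi.
\end{equation}
The inequality $(a-b)(\log a-\log b)\ge4(\sqrt a-\sqrt b)^2$ shows that
$$
  \delta u\cdot\delta h'(u)=\sum_{i=0}^nb_i\,\delta u_i\,\delta\log u_i
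  \ge4\sum_{i=0}^nb_i|\delta\sqrt{u_i}|^2.
$$
To handle the last term in \eqref{2.id}, we test \eqref{1.poi} with
$\delta^*(\zeta^2\delta\Phi)$:
\begin{align*}
  \int_\Omega\zeta^2\delta W_\xi\cdot\delta\na\Phi\,dx
  &=\int_\Omega(z\cdot u+f)\,\delta^*(\zeta^2\delta\Phi)dx
  -2\int_\Omega W_\xi\cdot\delta^*(\zeta\na\zeta\,\delta\Phi)dx\\
  &\le C\big(1+\|\zeta\,\delta\na\Phi\|\big).
\end{align*}
We used $\|\delta^*g\|\le\|\na g\|$ for compactly supported $g$ and the $H^1$ bound for
$\Phi$. In the cutoff term, the difference quotient has been moved away from $W_\xi$,
so no higher integrability of $\na\Phi$ is needed. We integrate \eqref{2.id} against
$\zeta^2$, write $\delta u_i=(\sqrt{u_i}+\sqrt{u_i}(\cdot+se_k))\,\delta\sqrt{u_i}$,
and apply Young's inequality:
$$
  \int_\Omega\zeta^2\bigg(\sum_{i=0}^n|\delta\sqrt{u_i}|^2+R\bigg)dx
  \le C+C\sum_{i=1}^n\int_\Omega\zeta^2\big(u_i+u_i(\cdot+se_k)\big)|\delta w_i|^2dx.
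$$
Since $w\in C^1(\Om)$, the right-hand side converges as $s\to0$. Hence $\sqrt{u_i}$
and $\na\Phi$ belong to $H^1_{\rm loc}(\Omega)$. Along a sequence $s\to0$, their
translates and difference quotients converge a.e., and Fatou's lemma gives
\begin{equation}\label{2.int}
  \int_\omega\bigg(\sum_{i=0}^n|\pa_k\sqrt{u_i}|^2+|\na\pa_k\Phi|^2
  -W_{uu}[\pa_ku]\bigg)dx\le C+C\sum_{i=1}^n\|\sqrt{u_i}\na w_i\|^2.
\end{equation}

The function $\psi\in L^1(\Omega)$ is locally absolutely continuous on almost every
line parallel to $e_k$, with
$\pa_k\psi=z\pa_k\Phi-W_{uu}\pa_ku-W_{u\xi}\na\pa_k\Phi$. As $W_{uu}$ is negative
semidefinite, $|W_{uu}v|^2\le-|W_{uu}|\,W_{uu}[v]$. Therefore,
$$
  |\pa_k\psi|^2\le C(1+|\na\Phi|^2)\big(1+|\na\pa_k\Phi|^2-W_{uu}[\pa_ku]\big).
$$
Together with \eqref{2.int}, this shows that $\psi\in W^{1,1}_{\rm loc}(\Omega)$ and
bounds the last term of $G_\omega$.

Finally, put $y=w+\lambda-\psi$ and $y_0=0$. Then $b_i\log u_i=y_i-p$ for
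$i=0,\ldots,n$. The relation $\sum_{i=0}^ne^{(y_i-p)/b_i}=1$ defines $p$ as a smooth
function of $y$ with $0<\pa p/\pa y_i<1$. Thus $p$ and $\log u_i$ belong to
$W^{1,1}_{\rm loc}(\Omega)$, and the chain rule gives $Y_i=\sqrt{u_i}\na w_i$.
\end{proof}

\begin{lemma}[Compactness]\label{lem.comp}
Let $(u^j)$ be admissible states with $\Phi[u^j]\in H^2_{\rm loc}(\Omega)$ such that
$\|Y[u^j]\|$ is bounded and $G_\omega(u^j)$ is bounded for each $\omega\Subset\Omega$.
Then there is an admissible $u$ such that, for a subsequence, $u^j\to u$ strongly and
$Y[u^j]\rightharpoonup Y[u]$ weakly in $L^2(\Omega)$.
\end{lemma}

\begin{proof}
By Rellich's theorem and a diagonal argument, we may assume that
$(u_i^j)^{1/2}\to u_i^{1/2}$ a.e.\ and weakly in $H^1_{\rm loc}(\Omega)$. Then
$u^j\to u$ in $L^2(\Omega)$, and Lemma \ref{lem.pot} gives $\Phi^j\to\Phi[u]$ in
$H^1(\Omega)$ and $\psi^j\to\psi[u]$ in $L^1(\Omega)$. Let $\omega\Subset\Omega$ be
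smooth and connected with $|\Omega\setminus\omega|\le m_0|\Omega|/4$; such sets exhaust
$\Omega$. The gradient $\na\psi^j$ is the product of $1+|\na\Phi^j|$, which converges
strongly in $L^2(\omega)$, and a bounded sequence in $L^2(\omega)$. It is therefore
equi-integrable on $\omega$, and by \eqref{2.p}, so is $\na p^j$.

Since $u_0^j\le1$ has mean value $m_0$, the set $\omega\cap\{u_0^j\ge m_0/2\}$ has
measure at least $m_0|\Omega|/4$. On this set, $p^j$ is uniformly bounded. By the
Poincar\'e inequality, $(p^j)$ is bounded in $W^{1,1}(\omega)$. Hence $u_0>0$ a.e.\ and
$p^j\to p=-b_0\log u_0$ in $L^1(\omega)$. The Dunford--Pettis theorem shows that $p$,
$\psi\in W^{1,1}(\omega)$ and that $\na p^j\rightharpoonup\na p$,
$\na\psi^j\rightharpoonup\na\psi$ weakly in $L^1(\omega)$. Weak $L^1$ convergence is
preserved under multiplication by a uniformly bounded, a.e.\ convergent sequence. Thus
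$Y[u^j]\rightharpoonup Y[u]$ in $L^1(\omega)$, and the uniform $L^2(\Omega)$ bound
gives the claim.
\end{proof}

\begin{lemma}[Equilibrium]\label{lem.eq}
The minimizer $u^\infty$ is the only admissible state with $Y=0$.
\end{lemma}

\begin{proof}
Lemma \ref{lem.int} with $w=0$ shows that $u^\infty$ has this property. Conversely, let
$Y[u]=0$. For $\eta>0$,
$$
  b_i\na\log(u_i+\eta)=-\frac{u_i}{u_i+\eta}\na(p+\psi_i).
$$
As $m_i>0$, the Poincar\'e argument of the previous proof bounds $\log(u_i+\eta)$ in
$W^{1,1}_{\rm loc}(\Omega)$ uniformly in $\eta\le 1$. Letting $\eta\to0$, we find that
$u_i>0$ a.e.\ and that $h'(u)+\psi[u]$ is constant. By \eqref{2.sub} and the convexity
of $h$, we get $H(u')\ge H(u)$ for all $u'\in K$.
\end{proof}

{\em Step 3: Time discretization.} Let $0<\tau\le1$, fix an integer $\ell>d/2+2$, and
let $X$ be the space of functions in $H^\ell(\Omega;\R^n)$ with mean zero. Then
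$X\subset C^2(\Om;\R^n)$. Put $B_{ij}(u)=A_{ij}(u)\sqrt{u_iu_j}$. Given
$u^{k-1}\in K$, we look for $w^k\in X$ such that $u^k=U[w^k]$ satisfies
\begin{equation}\label{2.tau}
  \frac1\tau\int_\Omega(u^k-u^{k-1})\cdot\theta\,dx
  +\int_\Omega\sum_{i,j=1}^nB_{ij}(u^k)\na w_j^k\cdot\na\theta_i\,dx
  +\tau(w^k,\theta)_{H^\ell(\Omega)}=0
\end{equation}
for all $\theta\in X$. All three terms vanish for constant $\theta$, so \eqref{2.tau}
then holds for all $\theta\in H^\ell(\Omega;\R^n)$.

For $y\in L^2(\Omega;\R^n)$, replace $u^k$ by $U[y]$ in \eqref{2.tau}. By the
Lax--Milgram lemma, the resulting linear problem has a unique solution $w\in X$, and
$\|w\|_{H^\ell(\Omega)}\le C\tau^{-2}$. The map $y\mapsto w$ is continuous in
$L^2(\Omega)$, because $U$ is continuous and $B$ is bounded and continuous. Its range
is relatively compact. Schauder's theorem provides a fixed point $w^k$.

By the definition of $U$, we have
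$H(u^k)-H(u^{k-1})\le\int_\Omega w^k\cdot(u^k-u^{k-1})dx$. The choice $\theta=w^k$
and Lemma \ref{lem.int} therefore give
\begin{equation}\label{2.ei}
  H(u^k)+\tau P(u^k)+\tau^2\|w^k\|_{H^\ell(\Omega)}^2\le H(u^{k-1}).
\end{equation}

{\em Step 4: Limit $\tau\to0$.} Let $u^\tau$, $w^\tau$, $Y^\tau$ be equal to $u^k$,
$w^k$, $Y[u^k]$ on $((k-1)\tau,k\tau]$, and let $u^\tau(0)=u^0$. Since $H$ is bounded
on $K$, \eqref{2.ei} yields
\begin{equation}\label{2.diss}
  \int_0^\infty\big(\|Y^\tau\|^2+\tau\|w^\tau\|^2_{H^\ell(\Omega)}\big)dt\le C.
\end{equation}
It follows from \eqref{2.tau} that
$\|u^\tau(t)-u^\tau(s)\|_{H^\ell(\Omega)'}\le C(|t-s|+\tau)^{1/2}$. As $K$ is compact
in $H^\ell(\Omega)'$, the Arzel\`a--Ascoli argument gives a sequence $\tau\to0$ and a
weakly continuous $u:[0,\infty)\to K$ such that $u^\tau(t)\rightharpoonup u(t)$ in
$L^2(\Omega)$ for every $t\ge0$.

By Fatou's lemma, $\Lambda(t)=\liminf_{\tau\to0}\|Y^\tau(t)\|^2$ belongs to
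$L^1(0,\infty)$. Let $\Lambda(t)<\infty$. Lemmas \ref{lem.int} and \ref{lem.comp} show
that $u(t)$ is admissible and that
\begin{equation}\label{2.pt}
  u^\tau(t)\to u(t),\quad Y^\tau(t)\rightharpoonup Y(t):=Y[u(t)]
  \quad\mbox{in }L^2(\Omega)
\end{equation}
along every subsequence for which $\|Y^\tau(t)\|$ is bounded. In particular,
$\|Y(t)\|^2\le\Lambda(t)$ and $P(u(t))\le\liminf_{\tau\to0}P(u^\tau(t))$. The function
$Y$ is measurable in $(x,t)$, since $u$, $p$, $\psi$, and hence their spatial
gradients, are measurable.

For $M>0$, let $\chi^\tau_M$ be the indicator function of
$\{t:\|Y^\tau(t)\|\le M\}$, and let $Q_T=\Omega\times(0,T)$. By \eqref{2.pt} and
dominated convergence, $\chi_M^\tau(u^\tau-u)\to0$ strongly and
$\chi_M^\tau(Y^\tau-Y)\rightharpoonup0$ weakly in $L^2(Q_T)$. The remaining times form
a set of measure at most $C/M^2$. Letting $M\to\infty$, we obtain
$$
  u^\tau\to u\ \mbox{strongly},\quad Y^\tau\rightharpoonup Y\ \mbox{weakly in }L^2(Q_T).
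$$
Moreover, $\tau w^\tau\to0$ in $L^2(0,T;H^\ell(\Omega))$ by \eqref{2.diss}. We can thus
pass to the limit in \eqref{2.tau} for test functions in
$C_c^\infty(0,T;H^\ell(\Omega))$. The limiting flux lies in
$L^2(\Omega\times(0,\infty))$, so $\pa_tu_i\in L^2(0,\infty;H^1(\Omega)')$ and
\eqref{1.weak} holds. The regularity \eqref{1.reg} follows from Lemma \ref{lem.int} and
\eqref{2.diss}.

For a further subsequence, $u^\tau(s)\to u(s)$ strongly, and hence
$H(u^\tau(s))\to H(u(s))$, for $s=0$ and a.e.\ $s>0$. By \eqref{2.ei},
$H(u^\tau(t))+\int_{s+\tau}^tP(u^\tau)dt'\le H(u^\tau(s))$ for $t>s+\tau$. The weak
lower semicontinuity of $H$ and Fatou's lemma give \eqref{1.ei}.

{\em Step 5: Limit $t\to\infty$.} Choose $t_j\to\infty$ such that $\Lambda(t_j)\to0$
and \eqref{1.ei} holds with $s=t_j$. By \eqref{2.pt}, there are $\tau_j$ with
$\|Y^{\tau_j}(t_j)\|\to0$ and $\|u^{\tau_j}(t_j)-u(t_j)\|\to0$. Lemmas
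\ref{lem.int}--\ref{lem.eq} show that $u^{\tau_j}(t_j)\to u^\infty$ in $L^2(\Omega)$.
Consequently,
$$
  \limsup_{t\to\infty}H(u(t))\le\lim_{j\to\infty}H(u(t_j))=H(u^\infty).
$$
Now \eqref{2.coer} and Lemma \ref{lem.pot} give the convergence of $u(t)$ and
$\Phi(t)$, and Theorem \ref{thm.ex} is proved.


\section{Estimates up to the boundary}\label{sec.rel}

In Sections \ref{sec.rel}--\ref{sec.ws}, we assume (A1)--(A5). Since the $g_i$ are
radial, we can write $W_\xi(u,\xi)=\eps(u,\xi)\xi$ with a bounded, Lipschitz continuous
scalar function $\eps\ge\min_i\eps_i$.

An admissible state $u$ is called {\em regular} if $\sqrt{u_i}\in H^1(\Omega)$ for
$i=0,\ldots,n$ and $\Phi\in H^2(\Omega)$. In this case, $\psi$ and $W_\xi(u,\na\Phi)$
belong to $W^{1,1}(\Omega)$, and so does $p$ by \eqref{2.p}. The Gauss theorem shows
that $\eps\pa_\nu\Phi=0$ on $\Gamma_N$, so that
$$
  \Phi\in\VV:=\big\{\varphi\in H^2(\Omega):\varphi\mbox{ is locally constant on }
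  \Gamma_D,\ \pa_\nu\varphi=0\mbox{ on }\Gamma_N\big\}.
$$
A state $\bar u\in K$ is called {\em smooth} if $\bar u\in C^1(\Om;\DD)$ and
$\Phi[\bar u]\in C^2(\Om)$. Smooth states are regular. The following lemma is proved
in the Appendix.

\begin{lemma}[Smooth states]\label{lem.smooth}
If $w\in C^2(\Om;\R^n)$, then $U[w]$ is smooth. In particular, $u^\infty$ is smooth.
\end{lemma}

We also need a version of a classical integration-by-parts formula
\cite[Section 3.1.1]{Gri85} for vector fields that need not be in $H^1(\Omega)$. For
$\varphi\in\VV$, put
$$
  \TT(F)=\na F:\na^2\varphi-\diver F\,\Delta\varphi.
$$

\begin{lemma}[Boundary terms]\label{lem.bd}
Let $\varphi$, $\chi\in\VV$, $g\in H^1(\Omega)\cap L^\infty(\Omega)$, and
$F=g\na\chi$. If $\TT(F)\in L^1(\Omega)$, then
\begin{equation}\label{3.bd}
  \bigg|\int_\Omega\TT(F)dx\bigg|\le C(\Omega)\int_{\pa\Omega}|F||\na\varphi|dS.
\end{equation}
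\end{lemma}

\begin{proof}
Consider first any field $F\in H^1(\Omega;\R^d)$ that is normal on $\Gamma_D$ and
tangential on $\Gamma_N$, and let $\varphi\in\VV\cap C^\infty(\Om)$. Then
$\TT(F)=\diver(\na^2\varphi\,F-\Delta\varphi\,F)$. On $\Gamma_N$, we differentiate
$\na\varphi\cdot\nu=0$ in the direction $F$ and find that the normal component of
$\na^2\varphi\,F-\Delta\varphi\,F$ equals $-\na\varphi\cdot(F\cdot\na)\nu$. On
$\Gamma_D$, it equals
$$
  (F\cdot\nu)\big(\na^2\varphi[\nu]-\Delta\varphi\big)
  =-(F\cdot\nu)(\diver_{\pa\Omega}\nu)\,\pa_\nu\varphi,
$$
because $\varphi$ is locally constant there. This gives \eqref{3.bd}. The inequality
extends to all $\varphi\in\VV$, since smooth functions are dense in $\VV$: approximate
$\Delta\varphi$ in $L^2(\Omega)$ by smooth functions and solve the Poisson problem with
the boundary data of $\varphi$.

Now let $F=g\na\chi$. Take $\eta\in C_c^\infty(\R^d;[0,1])$ with $\eta=1$ on the unit
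ball. The field $F_r=\eta(\na\chi/r)F$ is of the type just considered, $|F_r|\le|F|$,
and
$$
  \big|\TT(F_r)-\eta(\na\chi/r)\TT(F)\big|
  \le C\|g\|_{L^\infty(\Omega)}|\na^2\chi||\na^2\varphi|\,1_{\{|\na\chi|>r\}}.
$$
We let $r\to\infty$ and use dominated convergence.
\end{proof}

Let $u$ be regular and $\bar u$ be smooth. Quantities associated with $\bar u$ carry a
bar; for instance, $\bar W_{\xi\xi}=W_{\xi\xi}(\bar u,\na\bar\Phi)$. We set
$\bar w_0=0$ and
\begin{align*}
  & v=u-\bar u,\quad \varphi=\Phi-\bar\Phi,\quad q=p-\bar p,\quad
  \Psi=\psi-\bar\psi,\quad F=W_\xi-\bar W_\xi,\\
  & S_i=2\na\sqrt{u_i}-\sqrt{u_i}\,\na\log\bar u_i,\quad
  Z_i=Y_i-\sqrt{u_i}\,\na\bar w_i,\quad i=0,\ldots,n,\\
  & N_0=|v|+|\na\varphi|,\quad N_1=N_0+|S|+|Z|+|\na^2\varphi|.
\end{align*}
Then $Z_0=0$, $\Psi_0=0$, and for $i=0,\ldots,n$,
\begin{equation}\label{3.Z}
  Z_i=b_iS_i+\sqrt{u_i}\,\na(q+\Psi_i),\qquad
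  \sqrt{u_i}\,S_i=\na v_i-v_i\na\log\bar u_i=\bar u_i\na\frac{v_i}{\bar u_i}.
\end{equation}
The difference of the Poisson equations reads
\begin{equation}\label{3.poi}
  \int_\Omega F\cdot\na\theta\,dx=\int_\Omega(z\cdot v)\theta\,dx
  \quad\mbox{for }\theta\in H_D^1(\Omega).
\end{equation}
From now on, constants may depend on $\|\bar u\|_{C^1}$, $\|\bar\Phi\|_{C^2}$, and a
positive lower bound for $\bar u_0,\ldots,\bar u_n$, but not on $u$. We have the
pointwise relations
\begin{align}
  & |F|+|W_{\xi\xi}-\bar W_{\xi\xi}|+|W_{u\xi}-\bar W_{u\xi}|\le CN_0,
  \label{3.first}\\
  & F=\bar W_{\xi\xi}\na\varphi+\bar W_{\xi u}v+O(N_0^2),\qquad
  \Psi=z\varphi-\bar W_{u\xi}\na\varphi+O(N_0^2). \label{3.second}
\end{align}
Where $|\na\varphi|\le1$, they follow from Taylor's formula and $W_{uu}=0$. Where
$|\na\varphi|>1$, they follow from the growth bounds in (A3).

\begin{lemma}[Relative gradient estimate]\label{lem.rel}
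With this notation, we have, a.e.\ in $\Omega$,
\begin{equation}\label{3.pw}
  |\na q|+|\na\Psi|\le C(1+|\na\varphi|)N_1,\qquad
  |v|\big(|\na q|+|\na\Psi|\big)\le CN_0N_1,
\end{equation}
and moreover
\begin{equation}\label{3.main}
  \|N_0\|\le C\|v\|,\qquad \|N_1\|\le C\big(\|Z\|+\|v\|\big).
\end{equation}
\end{lemma}

\begin{proof}
The bound for $N_0$ is a consequence of \eqref{2.lip}, since $\na\bar\Phi$ is bounded.
By \eqref{3.Z}, $|\na v|\le CN_1$. The chain rule and \eqref{3.first} give
\begin{equation}\label{3.der}
  \pa_kF=W_{\xi\xi}\na\pa_k\varphi+W_{\xi u}\pa_kv+O(N_0),\qquad
  \pa_k\Psi=-W_{u\xi}\na\pa_k\varphi+O(N_0).
\end{equation}
Also, \eqref{3.Z} implies that
$\na q=\sum_{i=0}^n(\sqrt{u_i}(Z_i-b_iS_i)-u_i\na\Psi_i)$. These identities prove the
first inequality in \eqref{3.pw}. The second one follows because $v$ is bounded.

We multiply the first identity in \eqref{3.Z} by $S_i$ and sum over $i=0,\ldots,n$.
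Since $\sum_{i=0}^n\na v_i=0$, the pressure drops out at leading order:
$$
  \sum_{i=0}^nS_i\cdot Z_i=\sum_{i=0}^nb_i|S_i|^2
  +\sum_{k=1}^d\pa_kv\cdot\pa_k\Psi+O(N_0N_1).
$$
By \eqref{3.der}, the mixed derivatives cancel in
$$
  \sum_{k=1}^d\pa_kv\cdot\pa_k\Psi+\na F:\na^2\varphi
  =\sum_{k=1}^dW_{\xi\xi}[\na\pa_k\varphi]+O(N_0N_1).
$$
As $\diver F=-z\cdot v$ by \eqref{3.poi}, we arrive at
\begin{equation}\label{3.id}
  \sum_{i=0}^nb_i|S_i|^2+\sum_{k=1}^dW_{\xi\xi}[\na\pa_k\varphi]
  =\sum_{i=0}^nS_i\cdot Z_i+\TT(F)+O(N_0N_1).
\end{equation}
All terms other than $\TT(F)$ are integrable, so $\TT(F)\in L^1(\Omega)$. We decompose
$$
  F=\eps\na\varphi+(\eps-\bar\eps)\na\bar\Phi,\quad\mbox{where }
  \eps=\eps(u,\na\Phi)\in H^1(\Omega)\cap L^\infty(\Omega),\quad
  |\eps-\bar\eps|\le CN_0.
$$
The second summand belongs to $H^1(\Omega)$. Hence $\TT$ applied to either summand is
integrable, and Lemma \ref{lem.bd} can be used for both. The trace inequality in
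$W^{1,1}(\Omega)$ then gives
$$
  \bigg|\int_\Omega\TT(F)dx\bigg|\le C\int_{\pa\Omega}\big(|v|^2+|\na\varphi|^2\big)dS
  \le C\int_\Omega N_0N_1dx.
$$
Integrating \eqref{3.id}, we obtain
$\|S\|^2+\|\na^2\varphi\|^2\le C(\|Z\|+\|N_0\|)\|N_1\|$, which implies the bound for
$N_1$.
\end{proof}

Finally, we introduce the relative free energy
$H(u|\bar u)=H(u)-H(\bar u)-\int_\Omega\bar w\cdot v\,dx$. Since $L$ is affine in $u$,
$$
  H(u|\bar u)=\int_\Omega\big(h(u)-h(\bar u)-h'(\bar u)\cdot v\big)dx
  +L(u,\Phi)-L(u,\bar\Phi).
$$
The integrand is comparable to $|v|^2$, because $\bar u$ ranges in a compact subset of
$\DD$. The last difference lies between $0$ and $C\|\na\varphi\|^2$, because $\Phi$
maximizes $L(u,\cdot)$ and $W_{\xi\xi}$ is bounded. Thus
\begin{equation}\label{3.equiv}
  c\|v\|^2\le H(u|\bar u)\le C\|v\|^2.
\end{equation}


\section{Exponential decay}\label{sec.decay}

To prove Theorem \ref{thm.decay}, we use Section \ref{sec.rel} with $\bar u=u^\infty$.
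Then $\bar w$ is constant, $Z=Y$, and $H(u|\bar u)=H(u)-H(u^\infty)$.

{\em Step 1: Regularity.} By Lemma \ref{lem.smooth}, the approximate solutions
$u^k=U[w^k]$ are regular, and Lemma \ref{lem.rel} gives
$$
  \sum_{i=0}^n\|(u_i^k)^{1/2}\|_{H^1(\Omega)}+\|\Phi[u^k]\|_{H^2(\Omega)}
  \le C\big(1+\|Y[u^k]\|\big),
$$
with $C$ independent of $k$ and $\tau$. In view of \eqref{2.diss}, the limit satisfies
\eqref{1.reg} with $\omega=\Omega$.

{\em Step 2: Energy-dissipation inequality.} We claim that
\begin{equation}\label{4.edi}
  \|u-u^\infty\|\le C\|Y[u]\|\quad\mbox{for all regular states }u.
\end{equation}
The proof is indirect, in the manner of \cite{GGH96}. If the claim fails, there are
regular states $u^j$ with $r_j:=\|v^j\|>0$ and $\|Y[u^j]\|/r_j\to0$. The numbers $r_j$
are bounded, so $Y[u^j]\to0$. By Lemma \ref{lem.rel}, $\|N_1^j\|\le Cr_j$ and
$G_\omega(u^j)$ is bounded. Lemmas \ref{lem.comp} and \ref{lem.eq} now imply that
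$r_j\to0$. For a subsequence, $u^j\to\bar u$ a.e.\ and
$$
  v^j/r_j\rightharpoonup v^*\ \mbox{in }H^1(\Omega),\qquad
  \varphi^j/r_j\rightharpoonup\varphi^*\ \mbox{in }H^2(\Omega),
$$
where $\|v^*\|=1$, $\int_\Omega v^*dx=0$, and $\varphi^*\in H_D^1(\Omega)$. By
\eqref{3.first} and \eqref{3.second},
\begin{align*}
  \Psi^j/r_j&\to\Psi^*:=z\varphi^*-\bar W_{u\xi}\na\varphi^*
  &&\mbox{strongly in }L^1(\Omega),\\
  F^j/r_j&\rightharpoonup\bar W_{\xi\xi}\na\varphi^*+\bar W_{\xi u}v^*
  &&\mbox{weakly in }L^2(\Omega).
\end{align*}
Passing to the limit in \eqref{3.poi} with $\theta=\varphi^*$, we find that
\begin{equation}\label{4.pos}
  \int_\Omega v^*\cdot\Psi^*dx=\int_\Omega\bar W_{\xi\xi}[\na\varphi^*]dx\ge0.
\end{equation}

Since $\na\varphi^j\to0$ in $L^2(\Omega)$, \eqref{3.pw} shows that $\na q^j/r_j$ and
$\na\Psi^j/r_j$ are equi-integrable. For a subsequence, they converge weakly in
$L^1(\Omega)$ to some field $Q$ and to $\na\Psi^*$, respectively. We multiply the first
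identity in \eqref{3.Z} by $(u_i^j)^{1/2}/r_j$, let $j\to\infty$, and divide by
$\bar u_i$:
$$
  b_i\na(v_i^*/\bar u_i)+Q+\na\Psi_i^*=0,\quad i=0,\ldots,n,\qquad\Psi_0^*=0.
$$
Subtracting the equation for $i=0$ shows that $h''(\bar u)v^*+\Psi^*$ is constant. As
$v^*$ has mean zero, $\int_\Omega(h''(\bar u)[v^*]+v^*\cdot\Psi^*)dx=0$. By
\eqref{4.pos}, $v^*=0$, which contradicts $\|v^*\|=1$.

{\em Step 3: Conclusion.} Let $u$ be a regular weak solution and
$E(t)=H(u(t))-H(u^\infty)$. By \eqref{3.equiv} and \eqref{4.edi}, there is $\mu>0$ with
$P(u(t))\ge\mu E(t)$ for a.e.\ $t$. Inequality \eqref{1.ei} shows first that
$E(t')\ge E(t)$ for a.e.\ $t'<t$, and then that $(1+\mu(t-s))E(t)\le E(s)$ for the
pairs $s<t$ allowed there. We iterate this along partitions of $[0,t]$ whose mesh size
tends to zero and obtain $E(t)\le e^{-\mu t}E(0)$. The lower bound for $E$ is
\eqref{2.coer}.


\section{Weak-strong uniqueness}\label{sec.ws}

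We prove Theorem \ref{thm.ws} by the relative entropy method; see \cite{Fis17,JuMa23}
for its use in related diffusion systems. The notation of Section \ref{sec.rel} is
applied to $u(t)$ and $\bar u(t)$, and all constants are uniform in $t\in[0,T]$.

{\em Step 1: Relative energy inequality.} We have $\bar w\in C^1(\Om\times[0,T])$ and
$\pa_t\bar\Phi\in H_D^1(\Omega)$. By the Poisson equation,
$(d/dt)H(\bar u)=\int_\Omega\bar w\cdot\pa_t\bar u\,dx$. We combine this identity with
\eqref{1.ei} for $s=0$ and with \eqref{1.weak} for $\theta=\bar w_i$:
\begin{equation}\label{5.rel}
  H(u|\bar u)\Big|_0^t\le\int_0^tI\,dt',\qquad
  I=-\int_\Omega\bigg(\sum_{i,j=1}^nA_{ij}(u)Z_i\cdot Y_j+\pa_t\bar w\cdot v\bigg)dx.
\end{equation}
Fix a time at which $u$ is regular, and put
$\chi_i=b_iv_i/\bar u_i+q+\Psi_i\in W^{1,1}(\Omega)$ for $i=1,\ldots,n$. By
\eqref{3.Z} and \eqref{3.pw},
$$
  \bar u_i\na\chi_i=\sqrt{u_i}\,Z_i-v_i\na(q+\Psi_i)=\sqrt{u_i}\,Z_i+O(N_0N_1).
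$$
The time derivative and the flux of $\bar u$ are continuous on $\Om\times[0,T]$. Hence
the equation for $\bar u$ holds at every time with test functions in $W^{1,1}(\Omega)$.
Testing with $\chi$ gives
$$
  \int_\Omega\bigg(\pa_t\bar u\cdot\chi+\sum_{i,j=1}^nA_{ij}(\bar u)
  \sqrt{\frac{\bar u_ju_i}{\bar u_i}}\,\na\bar w_j\cdot Z_i\bigg)dx
  =O\big(\|N_0\|\|N_1\|\big).
$$
As a function of $u$, the difference
$A_{ij}(u)\sqrt{u_j}-A_{ij}(\bar u)\sqrt{\bar u_ju_i/\bar u_i}$ is bounded, of class
$C^1$ near $\bar u$, and zero at $\bar u$. It is therefore $O(|v|)$. Inserting
$Y_j=Z_j+\sqrt{u_j}\na\bar w_j$ into $I$, we obtain
\begin{equation}\label{5.I}
  I\le-\alpha\|Z\|^2+C\|N_0\|\|N_1\|
  +\int_\Omega\big(\pa_t\bar u\cdot\chi-\pa_t\bar w\cdot v\big)dx.
\end{equation}
Since $\pa_t\bar w=h''(\bar u)\pa_t\bar u+\pa_t\bar\psi$, the last integral equals
$I_1+I_2$, where
$$
  I_1=-\int_\Omega\pa_t\bar u_0\bigg(q+\frac{b_0v_0}{\bar u_0}\bigg)dx,\qquad
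  I_2=\int_\Omega\big(\pa_t\bar u\cdot\Psi-v\cdot\pa_t\bar\psi\big)dx.
$$

{\em Step 2: The pressure term.} With $s=u_0/\bar u_0$, we have $q=-b_0\log s$. On the
set $\{s<1/2\}$, $|v|$ is bounded from below by a positive constant. Hence
$$
  0\le q+\frac{b_0v_0}{\bar u_0}=b_0(s-1-\log s)\le C|v|^2+(q-b_0\log2)_+.
$$
The last function vanishes on $\{s\ge1/2\}$. This set has measure at least
$m_0|\Omega|/2$, because $u_0$ and $\bar u_0$ both have mean value $m_0$. By the
Poincar\'e inequality in $W^{1,1}(\Omega)$ and \eqref{3.pw},
$$
  \int_\Omega(q-b_0\log2)_+dx\le C\int_{\{s<1/2\}}|\na q|dx
  \le C\int_\Omega|v||\na q|dx\le C\|N_0\|\|N_1\|.
$$
Thus $|I_1|\le C\|N_0\|\|N_1\|$.

{\em Step 3: The electric term.} We differentiate the Poisson equation for $\bar\Phi$
in time and test with $\varphi$:
$$
  \int_\Omega\big(\bar W_{\xi\xi}\na\pa_t\bar\Phi+\bar W_{\xi u}\pa_t\bar u\big)
  \cdot\na\varphi\,dx=\int_\Omega(z\cdot\pa_t\bar u)\varphi\,dx.
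$$
Together with \eqref{3.second}, this gives
$$
  \int_\Omega\pa_t\bar u\cdot\Psi\,dx
  =\int_\Omega\na\varphi\cdot\bar W_{\xi\xi}\na\pa_t\bar\Phi\,dx+O(\|N_0\|^2).
$$
On the other hand, $\pa_t\bar\psi=z\pa_t\bar\Phi-\bar W_{u\xi}\na\pa_t\bar\Phi$. By
\eqref{3.poi} with $\theta=\pa_t\bar\Phi$ and by \eqref{3.second},
$$
  \int_\Omega v\cdot\pa_t\bar\psi\,dx
  =\int_\Omega(F-\bar W_{\xi u}v)\cdot\na\pa_t\bar\Phi\,dx
  =\int_\Omega\na\varphi\cdot\bar W_{\xi\xi}\na\pa_t\bar\Phi\,dx+O(\|N_0\|^2).
$$
The linear terms cancel, and $|I_2|\le C\|N_0\|^2$.

We insert the bounds for $I_1$ and $I_2$ into \eqref{5.I} and use \eqref{3.main}:
$$
  I\le-\alpha\|Z\|^2+C\|v\|\big(\|Z\|+\|v\|\big)\le C\|v\|^2.
$$
By \eqref{3.equiv} and \eqref{5.rel},
$\|v(t)\|^2\le C\|v(0)\|^2+C\int_0^t\|v\|^2dt'$, and Theorem \ref{thm.ws} follows from
Gronwall's lemma.


\section{Nonconcave permittivities}\label{sec.sharp}

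It remains to show Proposition \ref{prop.sharp}. As $\eps$ is not concave, there are
$u^\pm\in\DD$ whose midpoint $m$ satisfies $2\eps(m)<\eps(u^+)+\eps(u^-)$. We fix $V$
so large that $h_V=h-V^2\eps/2$ satisfies
\begin{equation}\label{6.V}
  h_V(u^+)+h_V(u^-)<2h_V(m),
\end{equation}
and we choose $\Phi^D=Vx_1$ and $f=-z\cdot m$. If $u\in K$ depends on $x_2$ only, then
$\int_\Omega\eps(u)\pa_1\theta\,dx=0$ for all $\theta\in H_0^1(\Omega)$. For such $u$,
\begin{equation}\label{6.H}
  H(u)=\int_\Omega h_V(u)dx+\max_{\theta\in H_0^1(\Omega)}\int_\Omega
  \Big(z\cdot(u-m)(\Phi^D+\theta)-\frac{\eps(u)}{2}|\na\theta|^2\Big)dx.
\end{equation}
Let $u^j$ be a function of $x_2$ that takes each of the values $u^\pm$ on half of the
volume of every slice $\Omega\cap\{k/j<x_2<(k+1)/j\}$, $k\in{\mathbb Z}$. Then
$u^j\in K$, and $u^j\to m$ weakly in $L^2(\Omega)$ and strongly in $H^{-1}(\Omega)$.
The maximum in \eqref{6.H} tends to zero, and \eqref{6.V} gives
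$\lim_{j\to\infty}H(u^j)<H(m)$.

Now let $z=0$, and let $h_V^{**}$ be the convex envelope of $h_V$ on $\overline\DD$.
For every $u\in K$, the competitor $\Phi^D$ and Jensen's inequality yield
$$
  H(u)\ge\int_\Omega h_V(u)dx\ge|\Omega|h_V^{**}(m).
$$
By Carath\'eodory's theorem, $h_V^{**}(m)=\sum_ks_kh_V(y^k)$ for a finite convex
combination $m=\sum_ks_ky^k$ of distinct points $y^k\in\overline\DD$ with $s_k>0$. By
\eqref{6.V}, at least two points occur. According to \eqref{6.H}, every step function
of $x_2$ that equals $y^k$ on a set of volume $s_k|\Omega|$ is a minimizer, and there
are infinitely many such functions. Let $u^0$ be one of them. For a weak solution
starting at $u^0$, \eqref{1.ei} forces $Y=0$, and \eqref{1.weak} gives $u(t)=u^0$ for
all $t$. This is impossible, because $u^0\notin H^1_{\rm loc}(\Omega)$ is not
admissible.


\begin{appendix}
\section{Regularity of the approximate solutions}

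\begin{proof}[Proof of Lemma \ref{lem.smooth}]
Let $u=U[w]$ and $\Phi=\Phi[u]$. The potential solves the linear equation
$-\diver(\eps\na\Phi)=z\cdot u+f$ with a bounded, uniformly positive coefficient and
bounded data. Stampacchia's truncation method gives $\Phi\in L^\infty(\Omega)$. Under
(A5), $W_u=(W_i-W_0)_{i=1}^n$ depends on $\xi$ only. By Lemma \ref{lem.el},
$u=\hat u(x,\Phi,\na\Phi)$ and
\begin{equation}\label{A.eq}
  -\diver a(x,\Phi,\na\Phi)=z\cdot\hat u(x,\Phi,\na\Phi)+f,
\end{equation}
where
$$
  \hat u(x,s,\xi)=\sigma\big(w(x)+\lambda-zs+W_u(\xi)\big),\qquad
  a(x,s,\xi)=W_\xi(\hat u(x,s,\xi),\xi)
$$
are of class $C^2$. We claim that, for $|s|\le\|\Phi\|_{L^\infty(\Omega)}$,
\begin{equation}\label{A.str}
  \kappa I\le a_\xi\le CI,\qquad |a|+|a_x|+|a_s|\le C(1+|\xi|),
\end{equation}
where $C$ may depend on $w$. The second bound holds because $\sigma'$ is bounded. The
lower bound follows from $a_\xi=W_{\xi\xi}+W_{\xi u}h''(\hat u)^{-1}W_{u\xi}$.

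For the upper bound, choose $j\in\{0,\ldots,n\}$ such that $\eps_j$ is maximal. For
$\eta\in\R^d$, put $y_i=(\na W_i-\na W_j)(\xi)\cdot\eta$. Since $\sum_{i=0}^nv_i=0$ for
increments $v$,
$$
  h''(\hat u)^{-1}[W_{u\xi}\eta]
  =\sup_{v\in\R^n}\sum_{i=0}^n\bigg(2y_iv_i-\frac{b_iv_i^2}{\hat u_i}\bigg)
  \le\sum_{i=0}^n\frac{\hat u_iy_i^2}{b_i}.
$$
If $\eps_i=\eps_j$, then $|y_i|\le C|\eta|$. If $\eps_i<\eps_j$, then
$|y_i|\le C(1+|\xi|)|\eta|$, while the definition of $\hat u$ gives
$$
  b_i\log\hat u_i\le b_j\log\hat u_j+W_i(\xi)-W_j(\xi)+C\le C-c|\xi|^2.
$$
In both cases, $\hat u_iy_i^2\le C|\eta|^2$, and \eqref{A.str} follows.

We now use the following classical result: a bounded weak solution of a
divergence-form equation with the structure \eqref{A.str} and a bounded right-hand side
is of class $C^{1,\rho}$ for some $\rho>0$. This holds in the interior
\cite[Chapter 4]{LaUr68}, and up to a smooth boundary if either the Dirichlet data have
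a H\"older continuous gradient or the conormal data are H\"older continuous
\cite[Theorems 1 and 2]{Lie88}. Applying it in the interior and then in a collar of
each component of $\pa\Omega$, we obtain $\Phi\in C^{1,\rho}(\Om)$.

After flattening the boundary, the tangential difference quotients of $\Phi$ solve
linear divergence-form equations with uniformly $C^{0,\rho}$ coefficients and
divergence-form data, under homogeneous Dirichlet or conormal conditions. The Schauder
estimates bound them locally in $C^{1,\rho}$, and the same holds for all difference
quotients in the interior. The remaining second normal derivative is determined by
\eqref{A.eq}. Therefore $\Phi\in C^2(\Om)$ and
$u=\hat u(x,\Phi,\na\Phi)\in C^1(\Om;\DD)$.
\end{proof}
\end{appendix}


\end{document}
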